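# All Bets Are On: Optimal Auctions and Vanishing Information Rents with Expectations-Based Loss-Averse Buyers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the optimal auction problem for bidders who are expectations-based loss averse over both the good and money, and who play a preferred personal equilibrium. With any positive degree of loss aversion over money, the seller can come arbitrarily close to the profit she could earn if she observed the bidders' values, even when values are independent. She does so with an all-pay auction in which lower reports carry higher fees and larger random rebates. Virtual values play no role. The result extends to many items and arbitrary priors, where every allocation rule can be approximately implemented in a unique equilibrium. If transfers are bounded by $S$, the profit that the seller forgoes is of exact order $1/S$.

**JEL classification:** D44, D81, D82.

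## 1 Introduction

Auction design is usually about information rents. A buyer with a high value can imitate one with a low value, so whatever the seller offers the latter limits what she can charge the former. Myerson (1981) and Riley and Samuelson (1981) showed that, with independent values and risk-neutral bidders, the seller responds by allocating according to virtual values and excluding low types.

It is much less clear what she should do if bidders are loss averse relative to their expectations, as in Kőszegi and Rabin (2006, 2007). Such bidders become attached to a good they expect to win, and the seller can profit from managing this attachment. Heidhues and Kőszegi (2014) show that a monopolist facing a buyer with a known value gains from randomizing her price, and Rosato (2016) and Hancart (2022) develop this idea further. Balzer and Rosato (2025) bring it to auctions, with bidders who are loss averse over the good only. They show that secret random reserve prices and post-auction negotiations both outperform every public reserve price. These papers study particular selling formats. They leave open how much a seller can earn from privately informed Kőszegi–Rabin buyers if she can use any mechanism.

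In this paper, we answer this question for the original model of Kőszegi and Rabin, in which buyers are loss averse over the good and over money. We find that information rents disappear. The supremum of the seller's profit over all mechanisms is the same as if she observed the bidders' values. When gain-loss utility has the same weight in both dimensions, this profit exceeds the entire material surplus.

Section 2 sets out the model. As in Balzer and Rosato (2025), a bidder holds her reference point fixed when she contemplates a deviation. Among the plans she would follow through, she selects the one she likes best.

Section 3 derives the optimal auction. We first bound each type's payment using only her option to abstain. We then approach this bound with a *rebate auction*, in which each report carries a fee and a small chance of a prize. The construction exploits the "endowment effect for risk" of Kőszegi and Rabin (2007). A bidder who expects a gamble is risk neutral over smaller stakes but averse to larger ones. By assigning larger gambles to lower reports, the seller deters imitation and loses almost nothing on the types for whom those gambles are intended. One further gamble, never chosen in equilibrium, makes it impossible to stick to a plan of staying out.

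Using risk to relax incentive constraints goes back to Matthews (1983) and Maskin and Riley (1984). In their models, the seller must compensate the type who bears the risk. Here that compensation vanishes, because the risk is part of the bidder's reference point. Our conclusion is therefore closer to those of Crémer and McLean (1988) and McAfee and Reny (1992), but it requires no correlation and holds even with a single buyer. It also differs from the unbounded profits that Azevedo and Gottlieb (2012) obtain under prospect theory, since our seller's profit is finite. Unchosen options have been used to influence buyers with self-control problems by Esteban et al. (2007), Galperti (2015) and Yu (2021), and we borrow this idea.

Section 4 determines how far the result extends. In Subsection 4.1 we allow many items, multidimensional types and any prior. Every allocation rule, monotone or not, can be approximately implemented with full extraction, and each bidder's preferred plan is independent of what her rivals do. In Subsection 4.2 we show that a bound $S$ on transfers costs the seller an amount of exact order $1/S$. We also show that full extraction fails without loss aversion over money. Thus the optimal profit is discontinuous at the specification of Balzer and Rosato (2025).

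Section 5 concludes. Appendix A contains all proofs.

## 2 The Model

### 2.1 Environment

A seller has one item, which she values at $t^S\ge 0$, and faces $N\geq 1$ bidders. Their private values $t_i$ are drawn independently from a distribution $F$ with a positive density on $[0,\bar t]$. We impose no condition on its hazard rate, and we write $F_1=F^{N-1}$. An *allocation rule* $x$ specifies the probability $x_i(t_1,\dots,t_N)$ that bidder $i$ receives the item, with $\sum_i x_i\le 1$. Her interim winning probability is $q_i(t_i)=\mathbb E[x_i\mid t_i]$.

A *mechanism* gives each bidder a set of messages and maps message profiles into lotteries over allocations and payments. All maps are measurable. One message, *abstention*, guarantees the bidder no item and no payment. Payments may be random, negative, or charged to losers. They are bounded in each mechanism, but the bound may depend on the mechanism. Multi-stage procedures are covered through their normal form, provided reference points are not revised during play. The seller maximizes her expected *profit*, which is her revenue plus $t^S$ if she keeps the item.

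### 2.2 Bidders' Preferences and Solution Concept

Let $y\in\{0,1\}$ indicate whether a bidder of type $t$ gets the item, and let $p$ be her payment. Relative to a reference outcome $(y',p')$, her utility is

$$ty-p+\mu(ty-ty')+\mu^m(p'-p).$$

Here $\mu(d)=\eta d$ for $d\ge0$ and $\mu(d)=\eta\lambda d$ for $d<0$, with $\eta>0$ and $\lambda>1$. The function $\mu^m$ has the same form, with parameters $\eta^m\ge0$ and $\lambda^m\ge1$. All four parameters are commonly known. If outcome and reference are random, utility is averaged over independent draws of the two. Define

$$\Lambda=\eta(\lambda-1),\qquad a=1+\eta^m,\qquad b=\eta^m(\lambda^m-1),$$

$$m(q)=1+\eta+\Lambda q,\qquad \varphi(q)=q\,m(q),\qquad w(q)=q-\Lambda q(1-q),\qquad \bar v=\bar t\,m(1).$$

Bidders are loss averse over money if $b>0$. The model of Balzer and Rosato (2025) has $a=1$ and $b=0$. We assume $at^S<\bar v$, so that trade can be profitable.

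A lottery matters only through the winning probability $q$ and the distribution function $G$ of the payment. Fix a reference lottery $(r,H)$. Expected utility from the item is $t[m(r)q-\eta\lambda r]$, and paying $p$ yields $-ap+\eta^m\mathbb E_H[p']-b\int_{-\infty}^pH$. Subtracting the utility of abstaining at the same reference gives the *net utility*

$$u(q,G\mid r,H)=t\,m(r)\,q-C(G\mid H),\qquad C(G\mid H)=\mathbb E_{p\sim G}\Big[ap+b\int_0^pH\Big].\tag{1}$$

Net utility is affine in the outcome lottery and, separately, in the reference lottery. A bidder who both expects and receives $(q,G)$ has total utility

$$U(q,G)=t\,w(q)-\mathbb E_G[p]-b\int_{\mathbb R}G(1-G).\tag{2}$$

This expression is convex in the lottery.

After learning her type, a bidder forms a *plan*, which is a probability distribution over her messages. Given her rivals' strategies, the plan induces her reference lottery.

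**Definition 1.** A plan is a *personal equilibrium* if, at the reference lottery it induces, no message gives higher net utility than the plan. It is *preferred* if it also maximizes $U$ among personal equilibria. A strategy profile is an *unacclimating personal equilibrium* (UPE) if every type of every bidder uses a personal equilibrium. It is a *preferred personal equilibrium* (PPE) if all these plans are preferred.

The preferred plans in our constructions are pure, so the results also hold if only pure plans are allowed.

## 3 The Optimal Auction

We begin with an upper bound. For an allocation rule $x$, let

$$\Pi(x)=t^S+\sum_{i=1}^N\mathbb E\Big[\frac{t_i\,\varphi(q_i(t_i))}{a}-t^Sq_i(t_i)\Big],\qquad \Pi^*=\sup_x\Pi(x).\tag{3}$$

**Lemma 1.** *In any UPE of any mechanism, a type $t$ who wins with probability $q$ pays at most $t\varphi(q)/a$ in expectation. Hence profit is at most $\Pi(x)\le\Pi^*$, where $x$ is the equilibrium allocation rule.*

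The term $t\varphi(q)$ is what the bidder would lose by giving up a chance $q$ of winning to which she is already attached. The lemma uses only her option to abstain. It would therefore apply even if the seller observed the values, as long as each bidder knew only her own. We refer to $\Pi^*$ as the *first-best profit*.

To see how the seller can approach it, consider a payment lottery $H$ under which the bidder pays $M\geq0$ with probability $1-h$ and receives $L\geq 0$ with probability $h$. Then

$$ap+b\int_0^pH=(a+bh)p+b(1-h)(p-M)^++bh(-L-p)^+.$$

If $G$ is another such lottery, with parameters $(M',L',h')$, it follows that

$$C(G\mid H)=(a+bh)\,\mathbb E_G[p]+b(1-h)(1-h')(M'-M)^++bhh'(L'-L)^+.\tag{4}$$

For small $h$, the gamble that the bidder expects costs her about $a$ per unit of expected payment, just as an expected sure payment does. A gamble with a higher fee or a larger prize costs her extra.

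For example, let $\eta=\eta^m=1$ and $\lambda=\lambda^m=2$, so that $a=2$, $b=1$ and $m(1)=3$. A single buyer has value 5 or 10. The seller offers the item either at a price of 15, or together with a coin flip under which the buyer pays 51 or receives 39.

- The low type, expecting the coin flip, has net utility $15-2.5\cdot6=0$ and rejects the sure price.
- The high type, expecting the sure price, has net utility $30-2\cdot15=0$. Switching to the coin flip gives her $30-2\cdot 6-36/2=0$.

Both plans are personal equilibria, and neither type earns a rent. The expected payments, 6 and 15, exceed the respective values. One difficulty remains: the buyer may prefer a plan of staying out. The following mechanism deals with this as well.

Let $b>0$ and $h\in(0,1/4]$. Let $x$ be a rule whose interim probabilities are positive and nondecreasing. Dropping the bidder's index, define for each report $s\in[0,\bar t]$

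$$v(s)=s\varphi(q(s)),\qquad \zeta(s)=s\,m(q(s))+v(s)+\Lambda\bar t\,q(s),$$

$$A(s)=\bar v+\frac2b\big(3\bar v-\zeta(s)\big),\qquad P(s)=\frac{v(s)-h\big(\bar v+2bA(s)\big)}{a},\qquad B(s)=A(s)-P(s).\tag{5}$$

In the **rebate auction**, a bidder has three kinds of messages.

1. She can *report* a value $s$. She then wins according to $x$. Independently of whether she wins, she pays $A(s)/(1-h)$ with probability $1-h$ and receives $B(s)/h$ with probability $h$. Her expected payment is $P(s)$.
2. She can take the *decoy*, which gives no item. She then pays $Y$ with probability $h$, receives $Y'$ with probability $h$, and otherwise pays nothing. Here $aY'=(a+b)Y+\bar v$ and $Y=Y_0/h$, where $Y_0$ is a large constant that depends only on $\bar t$ and the preference parameters.
3. She can *abstain*.

When allocating to her rivals, the seller treats the last two messages as a report of 0.

**Proposition 1.** *Suppose $b>0$. The rebate auction has a PPE in which truthful reporting is the unique preferred plan of every type, and profit is at least*

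$$\Pi(x)-(13+2b)\,N\bar v\,h/a.$$

*Consequently, the supremum of the seller's PPE profit over all mechanisms equals the first-best profit $\Pi^*$.*

Three forces sustain truthful reporting. First, lower reports carry higher fees. They are unattractive at the truthful reference by (4), and their extra risk makes them worse as plans by (2). Second, higher reports are too expensive to follow through. Third, the decoy is better than abstention at *every* reference, so staying out is never a personal equilibrium. Yet the decoy is so risky that the bidder prefers the plan of bidding truthfully. Because its prizes are unlikely, it raises her outside option only by an amount of order $h$.

Proposition 1 reduces auction design to the allocation problem (3), which has no incentive constraints. If $\eta^m=\eta$, then $\varphi(q)/a=q+\Lambda q^2/a$. The seller then obtains the bidders' material values plus a premium for their attachment. For symmetric auctions, the class studied by Balzer and Rosato (2025), the solution is explicit.

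**Proposition 2.** *Suppose $b>0$, and let $t^*$ solve $t^*m(F_1(t^*))=at^S$. Among symmetric mechanisms with symmetric equilibria, the supremum of PPE profit is*

$$t^S+N\int_{t^*}^{\bar t}F_1(t)\Big[\frac{t\,m(F_1(t))}{a}-t^S\Big]dF(t).$$

*It is approached by rebate auctions whose allocation converges to selling to the highest type, provided that type exceeds $t^*$.*

Hence a seller with $t^S=0$ excludes nobody, whatever the distribution of values. If $t^S>0$ and $\eta^m=\eta$, then $t^*<t^S$, so she even sells to bidders who value the item less than she does.

To illustrate, take two bidders with uniform values on $[0,1]$, $t^S=0$, and the parameters of the example above. The profit in Proposition 2 is $11/12$. The material surplus is $2/3$, and Myerson's revenue from risk-neutral bidders is $5/12$. As $\eta^m\downarrow0$, the profit in Proposition 2 tends to $11/6$. At $\eta^m=0$, the secret reserve prices of Balzer and Rosato (2025) yield $97/96$ in the limit.

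The proof of Proposition 2 is a majorization argument, as in Gershkov et al. (2021). Since $\varphi$ is convex, asymmetric rules can sometimes do better. Andreyanov et al. (2026) solve allocation problems of the form (3) without symmetry under regularity conditions. Proposition 1 applies whether or not such conditions hold.

## 4 The Scope and Limits of Rent Extraction

### 4.1 Many Items, Arbitrary Priors and Unique Equilibrium

The rebate auction relies on one-dimensional types and a monotone allocation. It also leaves open whether bidders could coordinate on another equilibrium. We now remove these restrictions.

Suppose there are $K$ items, each worth $t^S$ to the seller. Bidder $i$ has additive values $t_i=(t_{i1},\dots,t_{iK})\in[0,\bar t]^K$ and evaluates gains and losses separately for each item. The profile of types has an arbitrary joint distribution, possibly asymmetric, correlated or discrete. The first terms of (1) and (2) become $\sum_k t_km(r_k)q_k$ and $\sum_kt_kw(q_k)$. With $q_{ik}(t_i)=\mathbb E[x_{ik}\mid t_i]$, the objective (3) becomes

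$$\Pi(x)=Kt^S+\sum_{i,k}\mathbb E\Big[\frac{t_{ik}\,\varphi(q_{ik}(t_i))}{a}-t^Sq_{ik}(t_i)\Big].$$

Lemma 1 holds with the same proof, with $\sum_k t_k\varphi(q_k)$ in place of $t\varphi(q)$.

**Proposition 3.** *Suppose $b>0$. For every prior, every allocation rule $x$ and every $\varepsilon>0$, there is a mechanism with finitely many messages such that:*

1. *Each type of each bidder has a pure plan that is her unique preferred plan under every belief about her rivals' messages. In particular, the PPE is unique.*
2. *In this PPE, the allocation rule $\bar x$ satisfies $\sum_{i,k}\mathbb E|\bar x_{ik}-x_{ik}|\le\varepsilon$, and profit is at least $\Pi(x)-\varepsilon$.*
3. *Every UPE that differs from this PPE with positive probability gives a strictly lower sum of the bidders' expected utilities.*

*Consequently, the supremum of PPE profit is again $\Pi^*=\sup_x\Pi(x)$.*

Thus incentive compatibility places essentially no restriction on the allocation. The seller could award each item to the bidder who values it least and still leave no rent. Part 3 shows that the conclusion survives if bidders jointly select the UPE that is best for them ex ante.

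The construction uses both penalty terms in (4). Reports with higher fees are given *smaller* prizes, so a bidder who expects any one report dislikes every other. Each report also comes with decoys that offer a refund for giving up a little of one item. The refund tempts exactly those who have overstated their value for that item. Overstating therefore cannot be followed through, while understating is ruled out because it involves more risk.

### 4.2 Bounded Stakes

We return to the environment of Section 2. As $h\to0$, the fees attached to reports in the rebate auction stay bounded, but the prizes and the decoy grow like $1/h$. The next result shows that no mechanism can do with stakes of smaller order. Let $\Pi_S$ be the supremum of PPE profit over mechanisms whose payments lie in $[-S,S]$.

**Proposition 4.** *There are constants $\kappa_1,\kappa_2>0$, depending only on the primitives, such that the following holds.*

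1. *If $b>0$, then for all $S\ge0$,*
$$\frac{\kappa_1}{1+S}\le\Pi^*-\Pi_S\le\frac{\kappa_2}{1+S}.$$
*Moreover, profit is at most $\Pi^*-\kappa_1/(1+S)$ in every UPE of every mechanism that never pays a bidder more than $S$.*
2. *If $b=0$, profit is at most $\Pi^*-\kappa_1$ in every UPE of every mechanism.*

The intuition for the first inequality is as follows. To deter imitation, the seller needs fees that sometimes lie well above a bidder's expected payment. Such fees are cheap for the seller only if they are offset by rare prizes. With prizes capped at $S$, their probability must be at least of order $1/S$. This raises the bidder's marginal cost of money by the same order, and the seller bears the cost.

Hence the first best can be approached exactly when bidders are loss averse over money and the seller can offer arbitrarily large prizes. Since $\Pi^*$ is continuous in $\eta^m$, part 2 also shows that, for $\lambda^m>1$, the optimal profit jumps at $\eta^m=0$.

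## 5 Conclusion

This paper contributes to the literature on selling to expectations-based loss-averse buyers. One strand assumes that a bidder's reference point adapts to her deviations (Lange and Ratan, 2010). In that case Eisenhuth (2019) shows that an all-pay auction is optimal, and Gershkov et al. (2022) derive an optimal auction that insures the bidders, for a class of preferences that includes a form of loss aversion. Information rents remain in these models, as they do with the deterministic reference plans of Carbajal and Ely (2016) and the news utility of Duraj (2018). A second strand holds the reference point fixed (Heidhues and Kőszegi, 2014; Balzer and Rosato, 2021, 2025). We have shown that the optimal mechanism in this second setting is very different. The seller adds monetary risk on purpose, and the bidders' private information loses all its value.

The result uses the standard assumptions of this literature. Gain-loss utility is piecewise linear and its parameters are known. Bidders select their preferred personal equilibrium. They can abstain when they bid, but they cannot commit beforehand to stay away, so the mechanism may leave them worse off than if it did not exist.

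Our findings imply that a theory of information rents for such buyers must rest on an additional friction, such as a cap on prizes, an earlier participation decision, or uncertainty about loss aversion. Proposition 4 gives the order of the seller's loss under the first friction. We do not characterize the exact optimum for a fixed cap.

## Appendix A

### Proof of Lemma 1

Let $(q,H)$ be the type's equilibrium lottery, and let $P=\mathbb E_H[p]$. Since $H$ is nondecreasing, $\int_0^pH\ge H(0)p$ for every real $p$. Abstention has net utility zero, so

$$t\varphi(q)\ge C(H\mid H)\ge\big(a+bH(0)\big)P.$$

If $P>0$, this gives $aP\le t\varphi(q)$. If $P\le0$, that inequality is trivial. Taking expectations and summing over bidders bounds the profit. $\square$

### Proof of Proposition 1

Fix a bidder of type $t$ whose rivals report truthfully, and write $\xi(s)=s\,m(q(s))$. The functions $\xi$ and $\zeta$ are strictly increasing, and $0\le\zeta\le3\bar v$. Hence $A$ is strictly decreasing, $\bar v\le A\le\bar v(1+6/b)$, and $B\ge0$. Moreover, $A$, $B$ and $P$ are bounded uniformly in $h$ and $x$.

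Take $Y_0\ge\max\{\sup A,\sup B\}$. Then the payments attached to all reports lie in $[-Y',Y]$. We identify each message with its lottery and denote the decoy by $D$.

**Step 1: Abstention is never used.** By (1), the net utility of the decoy at a reference with payment distribution $H$ is

$$e(H)=h\bar v+hb\Big[\int_0^Y(1-H)+\int_{-Y'}^0H\Big]>0.$$

So no personal equilibrium puts weight on abstention. In particular,

$$e(s)=h\bar v+hb\big(A(s)+B(s)\big),\qquad e(D)=h\bar v+bh^2(Y+Y').$$

Using $A=B+P$, the definition of $P$ in (5) can be rewritten as

$$(a+bh)P(s)=v(s)-e(s).\tag{6}$$

**Step 2: The cost of a report relative to the decoy.** For reports $s$ and $s'$, put $\Delta A=A(s)-A(s')$ and $\Delta B=B(s)-B(s')$. By (4) and (6),

$$\begin{aligned}C(s\mid s')+e(s')&=v(s)-hb(\Delta A+\Delta B)+b(1-h)(\Delta A)^++bh(\Delta B)^+\\&\ge v(s)+b(1-2h)(\Delta A)^+\\&\ge v(s)+\big(\zeta(s')-\zeta(s)\big)^+,\end{aligned}\tag{7}$$

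with equality throughout if $s=s'$.

The decoy's distribution function equals $h$ on $[-Y',0)$ and $1-h$ on $[0,Y)$. Therefore $C(s\mid D)=(a+bh)P(s)+b(1-2h)A(s)$, and

$$C(s\mid D)+e(D)=v(s)+b(1-3h)A(s)+bh\big(hY+hY'-B(s)\big)\ge v(s).\tag{8}$$

**Step 3: Truthful reporting is a personal equilibrium.** Let the reference be the report $t$. By (7), the net utility of report $s$ minus that of the decoy is at most

$$\big(\xi(t)-\xi(s)\big)q(s)-\big(\zeta(t)-\zeta(s)\big)^+.$$

For $s>t$, this is negative. For $s<t$, it is nonpositive because $\zeta(t)-\zeta(s)\ge\xi(t)-\xi(s)$. For $s=t$, the difference is exactly zero. Together with Step 1, this shows that reporting $t$ is optimal at its own reference.

**Step 4: No personal equilibrium uses reports above $t$.** Let $\sigma$ be a personal equilibrium with overall winning probability $r$. By Step 1, it mixes only over reports and the decoy. Averaging (7) and (8) over the reference shows that report $s$ is at least as good as the decoy only if $t\,m(r)q(s)\ge v(s)$. Since $q(s)>0$, it follows that

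$$t\,m(r)\ge s\,m(q(s))\quad\text{for $\sigma$-almost every report } s.$$

Suppose $\sigma$ puts positive weight on reports above $t$. As $q$ is nondecreasing and the decoy never wins, the mean of $q(s)$ over those reports is at least $r$. So a set of reports with positive weight has $s>t$ and $q(s)\ge r$. This contradicts the last display.

**Step 5: Truthful reporting is the unique preferred plan.** Let $c=1-b(1-h)\le1$. For the lottery of report $s$,

$$\int G(1-G)=hA(s)+(1-h)B(s)=A(s)-(1-h)P(s).$$

By (2) and (5),

$$U(s)=t\,w(q(s))-\frac ca\,v(s)+\frac{ch\bar v}{a}-b\Big(1-\frac{2hc}{a}\Big)A(s).$$

We have $w'\ge-\Lambda$, $c/a\le1$ and $1-2hc/a\ge1/2$. Thus, for $s<t$,

$$U(t)-U(s)\ge-\Lambda\bar t\big(q(t)-q(s)\big)-\big(v(t)-v(s)\big)+\zeta(t)-\zeta(s)=\xi(t)-\xi(s)>0.$$

For the decoy, $0\le Y'-Y\le bY+\bar v$ gives

$$U(D)=h(Y'-Y)-bh(1-h)(Y+Y')\le\bar v-bY_0/2.$$

The value $U(t)$ is bounded below uniformly in $t$, $h$ and $x$. We fix $Y_0$ large enough that $U(D)<U(t)$ always holds. By Step 4 and the convexity of $U$, every personal equilibrium other than truthful reporting then has utility strictly below $U(t)$.

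By (5), the resulting profit is $\Pi(x)-(h/a)\sum_i\mathbb E[\bar v+2bA_i(t_i)]$. Since $2bA_i\le(2b+12)\bar v$, the stated bound follows.

**Step 6: Positive, nondecreasing rules suffice.** Take any rule $x$ and a bidder $i$. Let $q_i^\uparrow$ be a nondecreasing function such that $q_i^\uparrow(t_i)$ has the same distribution as $q_i(t_i)$. When $i$ reports $t_i$, draw a fictitious type $\tilde t_i$ from $F$ conditional on $q_i(\tilde t_i)=q_i^\uparrow(t_i)$, and apply $x$ to $\tilde t_i$.

The fictitious type has distribution $F$ and is independent of the rivals' types. So the rivals' interim probabilities do not change. Bidder $i$'s becomes $q_i^\uparrow$, and we can make this hold everywhere by altering the rule on a null set of her types. By the rearrangement inequality, $\Pi$ does not fall. We repeat this for every bidder.

Finally, with probability $h$, give the item to a uniformly random bidder instead. This makes all interim probabilities positive and lowers $\Pi$ by at most $Nh(\bar t\varphi'(1)/a+t^S)$. Letting $h\to0$ and using Lemma 1 completes the proof. $\square$

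### Proof of Proposition 2

The function $t\mapsto t\,m(F_1(t))$ increases continuously and strictly from $0$ to $\bar v$, so $t^*$ is well defined.

Consider a rule with a common interim probability $q$. By Step 6 above, we may take $q$ to be nondecreasing. Let $\psi(t,q)=[t\varphi(q)/a-t^Sq]^+$, so that $\Pi(x)\le t^S+N\,\mathbb E[\psi(t,q(t))]$. The function $\psi$ is convex in $q$. A subgradient at $q(t)$ is

$$g(t)=\big(t\varphi'(q(t))/a-t^S\big)\,\mathbf 1\{t\,m(q(t))>at^S\},$$

which is nonnegative and nondecreasing in $t$.

The probability that the item goes to a type above $s$ is at most $1-F(s)^N$. Hence $\int_s^{\bar t}(q-F_1)\,dF\le0$ for all $s$, which is the constraint of Border (1991). Writing $g$ as a nonnegative mixture of indicators of upper intervals, we obtain

$$\mathbb E\big[\psi(t,q(t))-\psi(t,F_1(t))\big]\le\mathbb E\big[g(t)\big(q(t)-F_1(t)\big)\big]\le0.$$

Selling to the highest type above $t^*$ attains $t^S+N\,\mathbb E[\psi(t,F_1(t))]$, which is the expression in the statement. Lemma 1 gives the upper bound on profit. To approach it, mix this rule with a uniformly random allocation with weight $h$, apply Proposition 1, and let $h\to0$. These rebate auctions are symmetric. $\square$

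### Proof of Proposition 3

**Step 1: The grid.** Divide $[0,\bar t]$ into $2^\nu$ equal intervals, each closed on the left, with the last also closed on the right. This divides $[0,\bar t]^K$ into $n=2^{\nu K}$ cells. Let $l^j$ be the lower corner of cell $j$, and let $j(t)$ be the cell containing $t$. Number the cells so that $\sum_k l^j_k$ is nonincreasing in $j$. Then

$$l^j\le t\ \text{ coordinatewise}\quad\Longrightarrow\quad l^j\le l^{j(t)}\quad\Longrightarrow\quad j\ge j(t).\tag{9}$$

For $\rho\in(0,1)$, define a rule on profiles of cells by

$$\bar x_{ik}=(1-\rho)\,\mathbb E[x_{ik}\mid\text{profile of cells}]+\rho/N,$$

and let $\bar q^{\,j}_{ik}=\mathbb E[\bar x_{ik}\mid j(t_i)=j]$. Conditional expectations given null events are set to zero.

As $\nu\to\infty$ and $\rho\to0$, martingale convergence gives $\bar x\to x$ and $\bar q^{\,j(t_i)}_{ik}\to q_{ik}(t_i)$ in $L^1$. We can therefore fix $\nu$ and $\rho$ such that $\sum_{i,k}\mathbb E|\bar x_{ik}-x_{ik}|\le\varepsilon$ and

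$$\bar\Pi:=Kt^S+\sum_{i,k}\mathbb E\Big[l_k^{j(t_i)}\varphi\big(\bar q^{\,j(t_i)}_{ik}\big)/a-t^S\bar q^{\,j(t_i)}_{ik}\Big]\ge\Pi(x)-\varepsilon/2.$$

**Step 2: The mechanism.** Let $z$ be a large parameter, and set

$$M_j=jz^2,\qquad L_j=(n+1-j)z^3,\qquad \gamma=z^{-4},\qquad \delta=z^{-5},\qquad Y=z^8,\qquad \varepsilon'=\frac{\varepsilon}{2N}.$$

All $O(\cdot)$ terms below are uniform over bidders, types, messages and beliefs as $z\to\infty$.

A bidder can abstain, take a decoy $D$, send a report $j$, or send an *amended report* $(j,k)$. When allocating to her rivals, the seller treats $(j,k)$ as cell $j$, and treats $D$ and abstention as cell 1. A bidder who takes the decoy or abstains gets no items.

Fix a bidder and drop her index. Given the rivals' messages, let $y^j_k\ge\rho/N$ be the probability that $\bar x$ gives her item $k$ when her cell is $j$. Define

$$\pi^j=\frac1a\Big(\sum_k l^j_k\big[\varphi(\bar q^{\,j}_k)+\varphi'(\bar q^{\,j}_k)(y^j_k-\bar q^{\,j}_k)\big]-\varepsilon'\Big).$$

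This quantity is bounded independently of $z$. Given the rivals' messages, outcomes are as follows.

- *Report $j$.* She gets item $k$ with probability $y_k^j$. She receives $L_j$ with probability $(M_j-\pi^j)/(M_j+L_j)$ and pays $M_j$ otherwise. Her conditional expected payment is thus $\pi^j$. For large $z$, the prize probability lies between $1/(4nz)$ and $2n/z\le1/2$.
- *Amended report $(j,k)$.* The outcome of report $j$ is changed in three ways. The probability of item $k$ falls by $\delta$, and the seller keeps the difference. Mass $\gamma$ moves from the payment $M_j$ to $M_j+Y$. Mass $\gamma$ moves from the payment $-L_j$ to $-L_j-Y_{jk}$, where $aY_{jk}=(a+b)Y+\delta\,l^j_k\,m(y^j_k)/\gamma$. These changes are feasible for large $z$.
- *Decoy.* She pays $Y$ with probability $\gamma$, receives $Y'$ with probability $\gamma$, and otherwise pays nothing, where $aY'=(a+b)Y+1$.

Now fix a type $t$ and any belief about the rivals' messages. Let $q^j=\mathbb E[y^j]$ and $P_j=\mathbb E[\pi^j]$. Report $j$ induces a two-point payment lottery with prize probability

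$$h_j=\frac{M_j-P_j}{M_j+L_j}\in\Big[\frac1{4nz},\frac{2n}z\Big].$$

By (1), at any reference $(r,H)$ the decoy has net utility

$$\gamma+b\gamma\Big[\int_0^Y(1-H)+\int_{-Y'}^0H\Big]>0.\tag{10}$$

Because $m$ is affine, $\mathbb E[m(y^j_k)]=m(q^j_k)$. The gain from switching from $j$ to $(j,k)$ is therefore

$$\delta\big[l^j_k\,m(q^j_k)-t_k\,m(r_k)\big]+b\gamma\,\tau(H),\quad\text{where}\quad\tau(H)=\int_{M_j}^{M_j+Y}(1-H)+\mathbb E\int_{-L_j-Y_{jk}}^{-L_j}H.\tag{11}$$

**Step 3: Reporting $j=j(t)$ is a personal equilibrium.** Let report $j$ be the reference. We have $t\ge l^j$, and the convex function $\varphi$ lies above its tangents. By (4), the net utility of report $j$ is

$$\sum_kt_k\varphi(q_k^j)-(a+bh_j)P_j\ge\varepsilon'-O(1/z).$$

For large $z$, no alternative is better:

- Abstention gives $0$.
- By (10), the decoy gives at most $\gamma+b\gamma(M_j+L_j)=O(1/z)$.
- For $(j,k)$ we have $\tau=0$, so the gain (11) is $\delta\,m(q^j_k)(l^j_k-t_k)\le0$.
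- A report $j'>j$ has a fee that is higher by at least $z^2$. A report $j'<j$ has a prize that is larger by at least $z^3$. In either case, the last two terms of (4) add up to at least $bz/(16n^2)$. So the net utility of $j'$ is at most $O(1)-bz/(16n^2)$.
- By (11), amending a report $j'\ne j$ adds at most $\delta\bar v+b\gamma(M_j+L_j)=O(1/z)$.

**Step 4: No personal equilibrium uses abstention or a report $j<j(t)$.** Abstention is excluded by (10). If $j<j(t)$, then (9) gives some $k$ with $t_k<l^j_k$. We claim that the gain (11) is positive whenever the reference is generated by a single message other than abstention.

If that message is $j$, the gain is $\delta\,m(q^j_k)(l^j_k-t_k)>0$. Otherwise there are three cases:

- For a report $j'>j$, we have $\tau\ge z^2/2$.
- For a report $j'<j$, we have $\tau\ge z^3/(4nz)$.
- For an amended report or the decoy, mass $\gamma$ lies on payments of at least $Y$, so $\tau\ge\gamma(Y-nz^2)$.

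In each case $\tau\ge1$ for large $z$, and the gain is at least $b\gamma-\delta\bar v>0$. This proves the claim.

The gain is affine in the reference. It is therefore positive at the reference of any plan that avoids abstention. Hence no personal equilibrium puts weight on report $j$.

**Step 5: Reporting $j(t)$ is the unique preferred plan.** By (2),

$$U(j)=\sum_kt_kw(q^j_k)-P_j-b(M_j-P_j)+b\,\frac{(M_j-P_j)^2}{M_j+L_j}=-bjz^2+O(z).\tag{12}$$

For an amended report or the decoy, we have $-\mathbb E[p]\le b\gamma Y+O(1)$ and $\int G(1-G)\ge2\gamma(1-\gamma)Y$. For large $z$, the utility of such a message is thus at most $O(1)-bz^4/2$.

By Step 4, every message other than $j(t)$ that a personal equilibrium can use has utility at most $U(j(t))-bz^2/2$. By convexity, every personal equilibrium $\sigma$ satisfies

$$U(\sigma)\le U(j(t))-\frac{bz^2}{2}\big(1-\sigma(j(t))\big).\tag{13}$$

Together with Step 3, this proves part 1.

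When all bidders report their cells, the mean of $y^j_k$ conditional on cell $j$ is $\bar q^{\,j}_k$. Profit is then $\bar\Pi-N\varepsilon'/a\ge\Pi(x)-\varepsilon$, which proves part 2.

**Step 6: Comparison with other UPEs.** The derivatives of the middle expression in (12) with respect to $q^j$ and $P_j$ are bounded independently of $z$. Both $q^j$ and $P_j$ are expectations of uniformly bounded variables. Hence $U(j)$ is Lipschitz in the bidder's belief, in total variation, with a constant $\kappa$ that does not depend on $z$.

Take any UPE, and let $\theta_i$ be the ex-ante probability that bidder $i$ sends a message other than $j(t_i)$. By (13), her expected utility minus its level in the PPE is at most

$$\kappa\sum_{i'\ne i}\theta_{i'}-\frac{bz^2}{2}\theta_i.$$

The sum over bidders is at most $(\kappa N-bz^2/2)\sum_i\theta_i$. For large $z$, this is negative unless all $\theta_i$ are zero. This proves part 3. The final claim follows from part 2 and Lemma 1. $\square$

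### Proof of Proposition 4

Suppose $b>0$. The payments in the rebate auction are at most a constant times $1/h$ in absolute value, uniformly in $x$. By the proof of Proposition 1, including Step 6, such auctions have a supremum profit of at least $\Pi^*-O(h)$. Choosing $h$ proportional to $1/S$ gives $\Pi^*-\Pi_S\le\kappa_2/(1+S)$ for large $S$. For bounded $S$, the same follows from $\Pi_S\ge0$ after increasing $\kappa_2$.

For the remaining claims, let $b\ge0$ and consider a UPE of a mechanism whose payments are at least $-S$. Let $x$ be its allocation rule, and let $\Gamma$ be $\Pi^*$ minus its profit. For type $t$ of a given bidder, let $(q_t,H_t)$ be her lottery and $P_t$ her expected payment. Put

$$\xi_t=t\,m(q_t),\qquad v_t=\xi_tq_t,\qquad \Delta_t=v_t-aP_t.$$

By Lemma 1, $\Delta_t\ge0$. Also,

$$\Gamma=\big(\Pi^*-\Pi(x)\big)+\frac1a\sum_{\text{bidders}}\mathbb E[\Delta_t].\tag{14}$$

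**Step 1: A set of pairs of types.** Selling only to bidder 1, and only when her type is near $\bar t$, shows that $\Pi^*>t^S$. We may assume $\Gamma\le(\Pi^*-t^S)/2$, since otherwise there is nothing to prove. By (3), some bidder then has

$$\mathbb E[q_t]\ge2c_1,\qquad\text{where } c_1=\frac{a(\Pi^*-t^S)}{4N\bar v}.$$

We fix this bidder. She has $q_t\ge c_1$ with probability at least $c_1$.

Choose $c_0\in(0,c_1]$ so small that $F$ puts mass at most $c_1/2$ outside $[c_0,\bar t-2c_0]$. For independent draws $s$ and $t$ from $F$, the event

$$E=\{c_0\le s\le\bar t-2c_0,\ \ q_s\ge c_0,\ \ t\ge\bar t-c_0\}$$

has probability at least $c_2=\frac{c_1}{2}\big(1-F(\bar t-c_0)\big)>0$. Define

$$\omega=\bar t\,\varphi'(1)(q_s-q_t)^+,\qquad d=\Delta_s+\Delta_t+\omega.$$

**Step 2: On $E$, the mean of $d$ is $O(\Gamma)$.** Swap the values $q_s$ and $q_t$ whenever they are ordered oppositely to $s$ and $t$. This yields a new coupling of types and winning probabilities with the same marginals. It raises the mean of $t\varphi(q)$ by

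$$\tfrac12\,\mathbb E\big[\big((t-s)(\varphi(q_s)-\varphi(q_t))\big)^+\big].$$

The increasing rearrangement raises this mean by at least as much, and it is feasible by Step 6 of the proof of Proposition 1. So the displayed quantity is at most $a(\Pi^*-\Pi(x))$. We have $\varphi'\ge1$, and $t-s\ge c_0$ on $E$. Combining these facts with (14),

$$\mathbb E[d\,\mathbf 1_E]\le2a\big(1+\bar t\varphi'(1)/c_0\big)\,\Gamma.\tag{15}$$

**Step 3: On $E$, $d$ is at least of order $1/(1+S)$.** Fix $(s,t)\in E$ and suppose $d\le c_0^2/2$. We have

$$v_s\ge c_0^2,\qquad v_t\ge v_s-\omega,\qquad(\xi_t-\xi_s)q_s\ge c_0^2-\omega.$$

It follows that $P_s$ and $P_t$ are both at least $p_0=c_0^2/(2a)$, and that $P_s-P_t\le d/a$.

For either of the two types, dropping the subscript, define

$$R=v-C(H\mid H),\qquad J=\int_0^\infty H(1-H),\qquad B=\int_{-\infty}^0H,\qquad Q=J-\int_{-\infty}^0H^2.$$

Here $R\ge0$ is her net utility, and $B$ is the mean of the negative part of her payment. By Fubini's theorem, $Q=\mathbb E_{p\sim H}\int_0^pH$. Hence $\Delta=R+bQ$ and, as in Lemma 1, $Q\ge H(0)P\ge0$. Since also $B\le S\,H(0)$ and $J\le Q+B$, we obtain

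$$R\le\Delta,\qquad bB\le S\Delta/p_0,\qquad bJ\le\Delta+bB.\tag{16}$$

Let $X_s$ and $X_t$ be the positive parts of independent payments drawn from $H_s$ and $H_t$. By (1),

$$C(H_s\mid H_t)\le aP_s+b\,\mathbb E(X_s-X_t)^+.$$

For either type, $J=\mathbb E(X-X')^+$, where $X'$ is an independent copy of $X$. Jensen's inequality therefore gives

$$\begin{aligned}\mathbb E(X_s-X_t)^+&\le\mathbb E(X_s-\mathbb EX_s)^++(\mathbb EX_s-\mathbb EX_t)^++\mathbb E(\mathbb EX_t-X_t)^+\\&\le J_s+\big(B_s+d/a\big)+J_t.\end{aligned}$$

Because values are independent, type $t$ can obtain the lottery $(q_s,H_s)$ by following the plan of type $s$. Using $aP_s\le\xi_sq_s$,

$$\Delta_t\ge R_t\ge\xi_tq_s-C(H_s\mid H_t)\ge c_0^2-\omega-b\big(J_s+J_t+B_s+d/a\big).\tag{17}$$

By (16), $b(J_s+J_t+B_s)\le d+2Sd/p_0$. Hence

$$d\ge\frac{c_0^2}{2+b/a+2S/p_0}.$$

This inequality also holds when $d>c_0^2/2$, so it holds on all of $E$. Combining it with (15) and $\Pr(E)\ge c_2$ yields $\Gamma\ge\kappa_1/(1+S)$. This completes the proof of part 1.

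If $b=0$, the last term of (17) vanishes, so $d\ge c_0^2/2$ on $E$ regardless of $S$. Then (15) bounds $\Gamma$ below by a positive constant, which proves part 2. $\square$
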